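\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Generic Blow-up in imaginary coupling affine Toda Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fields of affine Toda theory with imaginary coupling are complex, and
Khastgir and Sasaki found explicit families of $a_n^{(1)}$ solutions which
become singular in finite time. We prove that almost every solution does so.
For every affine algebra and in every topological sector, the finite energy
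initial data which blow up contain a set that is open, dense and prevalent.
Any solution can be made singular within a time $O(\ve^{-4})$ by a perturbation
of energy norm $\ve$, which is small in every Sobolev space $W^{k,p}$ with
$p>1$. The condition on $p$ is sharp, for the vacuum is stable in
$W^{2,1}\times W^{1,1}$. The $a_n^{(1)}$ solitons lack even this stability.
Every compactly supported perturbation of small amplitude $\ve$ which gives a
stationary soliton a non-real momentum at first order produces a singularity
within a time $O(1/\ve)$, with an explicit constant.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of how many classical solutions of
imaginary coupling affine Toda field theory survive for all time. The theory is
integrable \cite{MOP} and has solitons with real masses \cite{Hoa,OTU},
although its fields are complex and its energy has no sign. The solitons were
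quantised semiclassically on the strength of linear stability arguments
\cite{Hoc,Eva}.

Khastgir and Sasaki \cite{KS} challenged these arguments. They showed that in
the $a_n^{(1)}$ theory a soliton with complex rapidity (a c-soliton) becomes
singular in finite time, either alone or in the company of an ordinary soliton.
They concluded that the vacuum and the solitons are unstable and that almost
all solutions are singular. Their evidence has two limitations. First, it
consists of finite dimensional families of explicit solutions. Secondly, a
distant c-soliton is small only on a bounded interval. It changes the
topological charge, and is not a small perturbation in the uniform norm or in
the energy norm.

\medskip

Later work has mostly dealt with special solutions. The regularity of
breathers was examined in \cite{HIM,TW}, and more general solitons were
constructed in \cite{BJ}. Tak\'acs and Watts \cite{TW} found that
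soliton-breather scattering in $a_2^{(1)}$ is already flawed classically. They
also remarked that one might try to exclude the solutions of \cite{KS}, which
have complex energy, as improper. Linearly stable and unstable complex solitons
of the $a_2^{(2)}$ theory were reported in \cite{CFT}. For that theory long
time asymptotics are known for real solitonless data \cite{HWZ}, and for
complex data under assumptions which include a pairing of the discrete
eigenvalues \cite{TT}.

The closest results known to us concern other equations. Birnir \cite{Bir}
studied blow-up for the complex KdV equation. For the nonlocal nonlinear
Schr\"odinger equation, Genoud \cite{Gen} used an explicit solution with two
unequal eigenvalues to obtain blow-up arbitrarily near zero and near the
soliton. For the same equation Zhao and Fan \cite{ZF} proved global existence
for data small in $L^1$, and Rybalko and Shepelsky \cite{RS} continued
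solutions past their singularities by a Riemann-Hilbert problem.

\medskip

We prove three theorems about the full initial value problem. The main one,
Theorem 2, says that for {\it every affine algebra} blow-up is generic among
{\it all finite energy data}, both topologically and in the sense of measure.
Thus no solution at all is stable in the energy norm, and fixing the energy and
momentum at real values does not help. Theorem 1 marks the limit of this
instability: the vacuum {\it is} stable under perturbations which are small in
an $L^1$ sense. Theorem 3 shows that the $a_n^{(1)}$ solitons are destroyed by
almost all of the compactly supported perturbations that the vacuum withstands.

Several of the tools are borrowed. We use factorisation along characteristics
\cite{LS,Kri}, the dressing method \cite{Mik}, the wave functions of Beals and
Coifman \cite{BC}, a determinant of tau function type \cite{SW}, and local
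models for Riemann-Hilbert problems \cite{DZ}. The small solution of section 3
is a relativistic analogue of the one in \cite{Gen}, and the mechanism behind
Theorem 3 is the c-soliton of \cite{KS}. The essential new step is to show, by
a winding number, that the singularities of these explicit solutions persist
for general data.

The plan is as follows. Section 2 sets up the initial value problem and the
linear system. Section 3 describes the two kinds of soliton solution that we
need. Section 4 proves the stability of the vacuum. Sections 5 and 6 treat the
blow-up of generic data and of perturbed solitons. Section 7 is a summary. Two
appendices contain the factorisation lemmas.

\section{Affine Toda field theory}

Let $\alpha_0,\dots,\alpha_r\in\R^r$ be the roots attached to an affine Dynkin
diagram, twisted or untwisted, and let $n_j$ be the positive integers with
$\sum n_j\alpha_j=0$. We set the mass parameter to one and absorb the coupling
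into the field, $u=i\beta\phi\in\C^r$. The equation of motion is
\begin{equation}
u_{tt}-u_{xx}+\sum_{j=0}^r n_j\alpha_j e^{\alpha_j\cdot u}=0, \label{eom}
\end{equation}
where the dot product is bilinear. The energy and momentum are
\[
{\cal E}=-\frac1{\beta^2}\int\Big[\tfrac12u_t\cdot u_t+\tfrac12u_x\cdot u_x
+\sum n_j(e^{\alpha_j\cdot u}-1)\Big]dx,\qquad
{\cal P}=\frac1{\beta^2}\int u_t\cdot u_x\,dx .
\]
A vacuum is a constant with $\alpha_j\cdot u\in2\pi i\Z$ for all $j$. Adding a
vacuum to $u$ is a symmetry.

A {\it sector} is an affine space of initial data
\[
\bu=(u,u_t)|_{t=0}\in(u_*,0)+H^1(\R)\times L^2(\R),
\]
where $u_*$ is smooth and equals a vacuum near each end of the line. We call
the norm of $H^1\times L^2$ the energy norm. Since $H^1\subset L^\infty$, the
usual contraction argument gives a unique solution on a maximal interval
$0\le t<T(\bu)$. It depends continuously on the data on compact subintervals,
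and it is smooth if the data are. By Gronwall's inequality it can be continued
as long as it is bounded. So $T(\bu)<\infty$ means that $\sup_x|u|$ is
unbounded as $t\to T$, and we then say that the solution {\it blows up}.

\medskip

We recall the algebraic structure behind (\ref{eom}) \cite{MOP,Kac}. There are
a simple Lie algebra $\g$ and an automorphism $\sigma$ of finite order $h$ (the
Coxeter automorphism) with the following properties. The fixed subalgebra
$\g_0$ is abelian, and we identify it with $\C^r$. There are linearly
independent $E_0,\dots,E_r\in\g$ such that, with $\omega=e^{2\pi i/h}$,
\[
\sigma E_j=\omega E_j,\quad \sigma E_j^\dagger=\omega^{-1}E_j^\dagger,\quad
[u,E_j]=(\alpha_j\cdot u)E_j,\quad [E_i,E_j^\dagger]=\delta_{ij}\alpha_j .
\]
We work in a faithful matrix representation in which $\dagger$ is hermitian
conjugation and $\sigma$ is conjugation by a constant matrix. The adjoint
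representation will always do. Put
\[
E=\sum\sqrt{n_j}\,E_j,\qquad F=E^\dagger,\qquad F_u=e^{-u}Fe^{u}.
\]
Then $[E,F]=0$, and no non-zero element of $\g_0$ commutes with $E$. Also
$\g_0$ lies in the images of both $\ad E$ and $\ad F$, because the $\alpha_j$
span it.

With $\partial_\pm=\partial_t\pm\partial_x$, equation (\ref{eom}) is the
compatibility condition of
\begin{equation}
\partial_+\Psi=(\lambda E-\partial_+u)\Psi,\qquad
\partial_-\Psi=-\lambda^{-1}F_u\Psi . \label{lax}
\end{equation}
In particular
\begin{equation}
\Psi_x=U\Psi,\qquad U=\tfrac12(\lambda E-u_t-u_x+\lambda^{-1}F_u). \label{xeq}
\end{equation}
For $u=0$ a solution is $e^\Theta$, where
\[
\Theta=xH+tK,\qquad H=\tfrac12(\lambda E+\lambda^{-1}F),\qquad
K=\tfrac12(\lambda E-\lambda^{-1}F).
\]
We call a matrix function {\it regular} where it is holomorphic in $\lambda$
and invertible. We call it {\it equivariant} if
$M(\omega\lambda)=\sigma M(\lambda)$.

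\medskip

Suppose that $0\le t<T(\bu)$. Integrating (\ref{lax}) along the two
characteristics which meet at $(x,t)$ gives
\begin{equation}
A_+\Psi(x-t,0)=A_-\Psi(x+t,0), \label{tri}
\end{equation}
both sides being $\Psi(x,t)$. The transport matrices $A_\pm$ are equivariant.
The matrix $A_+$ is regular for $\lambda\ne\infty$, the matrix $A_-$ is regular
for $\lambda\ne0$, and
\begin{equation}
A_+(0)=e^{u(x-t,0)-u(x,t)},\qquad A_-(\infty)=1. \label{ends}
\end{equation}
The substitution $\Psi\to e^u\Psi$ removes $\partial_+u$ from the first
equation, so $A_\pm$ depend continuously on $u$ in the uniform norm. By
approximation, (\ref{tri}) therefore holds for all data in a sector and every
solution $\Psi(\cdot,0)$ of (\ref{xeq}) at $t=0$.

We shall use this in the following form. If $\Psi(y,0)$ equals $\Phi(y)e^{yH}$
at $y=x-t$ and $\Phi(y)e^{yH}S$ at $y=x+t$, then
\begin{equation}
Z_-J=Z_+,\qquad J=e^\Theta Se^{-\Theta}, \label{fac}
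\end{equation}
where $\Theta=\Theta(x,t)$ and
\begin{equation}
Z_-=A_-\Phi(x+t)e^{tF/\lambda},\qquad Z_+=A_+\Phi(x-t)e^{-t\lambda E}.
\label{Zdef}
\end{equation}
To prove blow-up it is enough to find one point $(x,t)$ at which such a
factorisation is impossible.

\section{Solitons}

Here we construct two solutions together with their wave functions. Both rest
on the dressing argument \cite{Mik}. Let $\Psi=\Phi(x,t,\lambda)e^\Theta$, with
$\Phi$ rational in $\lambda$, so that
\[
\partial_+\Psi\,\Psi^{-1}=\partial_+\Phi\,\Phi^{-1}+\lambda\Phi E\Phi^{-1},\qquad
\partial_-\Psi\,\Psi^{-1}=\partial_-\Phi\,\Phi^{-1}-\lambda^{-1}\Phi F\Phi^{-1}.
\]
Suppose that these have no poles for $\lambda\ne0,\infty$, and that
$\Phi|_{\lambda=0}$ is a constant multiple of $e^{-u}$ with $u\in\g_0$. Suppose
also that at infinity either $\Phi=1+O(1/\lambda)$, or $\Phi=\lambda E+O(1)$
with $E$ invertible. Then Liouville's theorem gives (\ref{lax}), and so $u$
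solves (\ref{eom}).

\subsection*{The stationary soliton of $a_n^{(1)}$}

Take $h=n+1$ and $h\times h$ matrices with indices modulo $h$. The field $u$ is
diagonal and traceless, and $(E\psi)_j=\psi_{j+1}$. The soliton of species $a$,
$1\le a\le n$, is \cite{Hoa}
\begin{equation}
\bar u=-\sum_j\alpha_j\log\tau_j,\qquad
\tau_j=1+\omega^{aj}e^{m_ax+i\xi},\qquad m_a=2\sin\frac{\pi a}h . \label{sol}
\end{equation}
Its entries are $\bar u_j=\log\tau_{j-1}-\log\tau_j$. The real phase $\xi$ is
chosen so that no $\tau_j$ vanishes.

Let $e_k$, $0\le k\le n$, be the vector with components $\omega^{k(j-1)}$,
multiplied by $e^{i\xi}$ when $k=a$. Then $Ee_k=\omega^ke_k$, and we write
$\Theta e_k=\Theta_ke_k$. With $\lambda_0=-ie^{-i\pi a/h}$ and
$\lambda=\lambda_0e^s$,
\begin{equation}
\Theta_a-\Theta_0=m_a(x\cosh s+t\sinh s). \label{phase}
\end{equation}
Put $c=e_0+e_a$. The vector $e^{\Theta(\lambda_0)}c$ has components
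$e^{\Theta_0(\lambda_0)}\tau_{j-1}$. Consider the B\"acklund matrix (compare
\cite{FG})
\[
\bar\Phi=\lambda E-\lambda_0e^{-\bar u},\qquad \bar\Psi=\bar\Phi e^\Theta .
\]
It is equivariant, and $\det\bar\Phi=\pm(\lambda^h-\lambda_0^h)$. At
$\lambda_0$ its right and left null vectors are $(\tau_{j-1})$ and
$(1/\tau_j)$. Hence
\begin{equation}
\bar\Psi(\lambda_0)c=0,\qquad \bar\Psi^{-1}=\frac{c\,\chi^t}s+O(1),\qquad
\chi_j=\frac{e^{-\Theta_0(\lambda_0)}}{h\lambda_0\tau_j}. \label{res}
\end{equation}
As $c$ is constant, $\partial_\pm\bar\Psi\,\bar\Psi^{-1}$ has no pole at
$\lambda_0$, and by equivariance none at $\omega^k\lambda_0$. So $\bar\Psi$
solves (\ref{lax}) with $u=\bar u$.

\subsection*{A small two soliton solution for any algebra}

The commuting hermitian elements $E+F$ and $i(E-F)$ lie in a Cartan subalgebra
of $\g$. Choosing a root which does not vanish on $E$, we obtain standard
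generators $X_\pm$ of an $sl_2$ subalgebra with
\[
[E,X_\pm]=\pm\gamma X_\pm,\qquad [F,X_\pm]=\pm\bar\gamma X_\pm,\qquad
\mu=|\gamma|>0 .
\]
Write $[\Theta,X_\pm]=\pm\theta(\lambda)X_\pm$. For small $\delta>0$ put
\[
\lambda_1=\frac{i\mu}\gamma e^{-i\delta},\qquad
\lambda_2=\frac{i\mu}\gamma e^{2i\delta},\qquad
z=\frac{\lambda-\lambda_1}{\lambda_2-\lambda_1},
\]
\begin{equation}
Q_1=e^{\theta(\lambda_1)}=e^{\mu(x\sin\delta+it\cos\delta)},\qquad
Q_2=e^{-\theta(\lambda_2)}=e^{\mu(x\sin2\delta-it\cos2\delta)}, \label{Qs}
\end{equation}
and $Q=Q_1Q_2$. We prescribe poles at $\lambda_1$ and $\lambda_2$ by the factors
\begin{equation}
G_1=\exp\frac{Q_1X_+}z,\qquad G_2=\exp\frac{Q_2X_-}{z-1}, \label{Gs}
\end{equation}
and at $\omega^k\lambda_i$ by the factors $\sigma^kG_i(\omega^{-k}\lambda)$.
A matrix $M$ satisfies the {\it pole conditions} if $MG_i^{-1}$ is regular at
$\lambda_i$, and likewise at the rotated points.

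Let $C_i$ be $G_i$ with $Q_i$ replaced by $1$. We have
\[
G_1e^\Theta=e^\Theta\exp\Big(\frac{Q_1e^{-\theta}-1}z\,X_+\Big)C_1 ,
\]
and the middle factor is regular at $z=0$. The same holds for $G_2$ at $z=1$.
Therefore
\begin{equation}
MG_i^{-1}\ \text{is regular at }\lambda_i\iff
Me^\Theta C_i^{-1}\ \text{is regular at }\lambda_i. \label{const}
\end{equation}
The point is that $C_i$ does not depend on $x$ and $t$.

If the rotated points are ignored, the pole conditions are solved inside $SL_2$
by
\begin{equation}
N=1+\frac1{1+Q}\begin{pmatrix}Q/(z-1)&Q_1/z\\ Q_2/(z-1)&-Q/z\end{pmatrix},
\qquad Q\ne-1, \label{Ndef}
\end{equation}
as one checks by comparing residues. We use the same letter for the image of
$N$ in our representation.

Now let $(x,t)$ be complex, with $|\im x|<1$ and $|t|<1$. Then
$\arg Q=O(\delta)$, so $|1+Q|\ge\frac12(1+|Q|)$. Surround the $h$ points
$\omega^ki\mu/\gamma$ by disjoint discs of a fixed radius less than $1/4$. On
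the first circle $1/z$ and $1/(z-1)$ are $O(\delta)$ in the Wiener norm. By
(\ref{Qs}),
\begin{equation}
N=1+O(\delta),\qquad N=N_\pm+O(\delta e^{-\mu\delta|x|/2})\quad
\text{for }\pm\re x\ge0, \label{Nest}
\end{equation}
where $N_-=1$ and $N_+={\rm diag}\big(z/(z-1),(z-1)/z\big)$.

Apply statement (ii) of appendix A to these discs and the factors
$\sigma^kN(\omega^{-k}\lambda)$. It gives a rational matrix $\Phi_\delta$ which
satisfies all the pole conditions, is regular elsewhere, and equals $1$ at
infinity. Outside the discs $\Phi_\delta=e^Y$, with $Y\in\g$ small and
holomorphic in $(x,t)$. By uniqueness $Y$ is equivariant, so
\[
u_\delta=-Y|_{\lambda=0}\in\g_0 .
\]
By (\ref{const}) the logarithmic derivatives of
$\Psi_\delta=\Phi_\delta e^\Theta$ have no poles at $\omega^k\lambda_i$. Hence
$u_\delta$ solves (\ref{eom}).

If $N$ is replaced by $N_\pm$, the logarithms of all the factors lie in the
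centraliser of $E$. Then so does $Y$, and $Y(0)\in\g_0$ must vanish. Since $Y$
is a Lipschitz function of the factors, (\ref{Nest}) gives
$|u_\delta|\le C\delta e^{-\mu\delta|x|/2}$. By Cauchy's estimates, for real $x$
\begin{equation}
|\partial_x^ku_\delta(x,0)|+|\partial_x^k\partial_tu_\delta(x,0)|
\le C_k\,\delta\,e^{-\mu\delta|x|/2},\qquad k=0,1,\dots \label{small}
\end{equation}
Finally we note that $Q=-1$ at $x=0$, $t=t_\delta$, where
\[
t_\delta=\frac\pi{\mu(\cos\delta-\cos2\delta)}\sim\frac{2\pi}{3\mu\delta^2}.
\]

\section{Stability of the Vacuum}

Before turning to singularities we identify a class of perturbations which can
never cause them.

\begin{theorem}
For every affine algebra there are $\eta_0,C>0$ with the following property. If
the complex data $(u_0,u_1)$ satisfy
\[
\eta=\|u_0\|_{W^{2,1}}+\|u_1\|_{W^{1,1}}\le\eta_0,
\]
then the solution exists for all $t\in\R$, and $|u(x,t)|\le C\eta$ everywhere.
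\end{theorem}

It suffices to prove the bound for $0\le t<T$. By density and continuous
dependence we may take smooth data of compact support. Put
$\nu=\min(|\lambda|,|\lambda|^{-1})$.

At $t=0$ write $U=H+q$. A substitution $\Psi=P\tilde\Psi$ replaces $q$ by
\[
\tilde q=P^{-1}([H,P]+qP-P_x).
\]
We choose
\begin{align*}
P&=1+\lambda^{-1}X, & [E,X]&=u_1+u_0', &&\text{for }|\lambda|\ge\tfrac12,\\
P&=e^{-u_0}(1+\lambda X), & [F,X]&=u_1-u_0', &&\text{for }|\lambda|\le2,
\end{align*}
where in each case $X$ is a fixed linear function of the right hand side. These
choices cancel the terms of $\tilde q$ which do not decay as $\lambda\to\infty$
and as $\lambda\to0$ respectively. In both cases
$\|\tilde q\|_{L^1}\le C\eta\nu$.

The operator $\ad E$ on all matrices is normal. On its eigenspace with
eigenvalue $\gamma$, the eigenvalues of $\ad H$ and $\ad K$ have real parts
\begin{equation}
\tfrac12(1\pm|\lambda|^{-2})\re(\gamma\lambda). \label{repart}
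\end{equation}
Let $\Sigma$ be the finite union of the rays on which $\re(\gamma\lambda)=0$ for
some eigenvalue $\gamma\ne0$. In each wedge between adjacent rays let $\Pi$ be
the orthogonal projection onto the eigenspaces with $\re(\gamma\lambda)>0$.
Following \cite{BC}, consider
\[
\tilde\Phi(x)=1+\int_{-\infty}^xe^{(x-y)\ad H}(1-\Pi)(\tilde q\tilde\Phi)\,dy
-\int_x^\infty e^{(x-y)\ad H}\Pi(\tilde q\tilde\Phi)\,dy .
\]
Both kernels have norm at most one on the closed wedge. For small $\eta$ the
Neumann series converges, and $\tilde\Phi=1+O(\eta\nu)$.

Put $\Phi=P\tilde\Phi$. Then $\Phi e^{xH}$ solves (\ref{xeq}), $\Phi^{\pm1}$ are
bounded, and inside the wedge $\Phi\to1$ as $x\to-\infty$. Two such solutions
differ by a right factor $e^{xH}Se^{-xH}$ which is bounded in $x$ and tends to
$1$, and this forces $S=1$. So the two constructions agree for
$\frac12\le|\lambda|\le2$. The resulting $\Phi$ is holomorphic in each wedge,
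continuous up to its sides, and
\begin{equation}
\Phi=1+O(\eta\nu)\quad(|\lambda|\ge1),\qquad
\Phi=e^{-u_0(x)}+O(\eta\nu)\quad(|\lambda|\le1). \label{Phiest}
\end{equation}

On a ray of $\Sigma$ the left and right boundary values satisfy
$\Phi_R^{-1}\Phi_L=e^{xH}Se^{-xH}$. Setting $x=0$ shows that $S=1+O(\eta\nu)$.
This expression is bounded in $x$, so $S$ lies in the eigenspaces with
$\re(\gamma\lambda)=0$. By (\ref{repart}), $\ad\Theta$ is anti-hermitian on
them. Hence, {\it uniformly in $x$ and $t$},
\[
w=e^\Theta Se^{-\Theta}-1=O(\eta\nu).
\]

Fix $(x,t)$ with $t<T$. In each wedge (\ref{tri}) shows that the two matrices
(\ref{Zdef}) are equal; call them $M$. Then $M_L=M_R(1+w)$ on $\Sigma$. By
(\ref{ends}) and (\ref{Phiest}), $M=1+O(1/\lambda)$ at infinity and
$M\to e^{-u(x,t)}$ as $\lambda\to0$. Cauchy's formula gives
\[
M(\lambda)=1+\frac1{2\pi i}\int_\Sigma\frac{M_R(\zeta)w(\zeta)}{\zeta-\lambda}\,d\zeta .
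\]
The boundary values of the Cauchy integral are bounded operators on
$L^2(\Sigma)$, so
\[
\|M_R-1\|_2\le C\eta\,(1+\|M_R-1\|_2).
\]
The left hand side is finite, and is therefore at most $C\eta$. Letting
$\lambda\to0$ along the middle of a wedge, we find
\[
|e^{-u(x,t)}-1|\le C\eta\int_\Sigma(1+|M_R-1|)\min(1,|\zeta|^{-2})\,|d\zeta|
\le C\eta .
\]
Since $u$ is continuous in $t$ and small at $t=0$, it follows that
$|u|\le C\eta$. This proves Theorem 1.

\section{Blowing up Solutions 1: Generic Data}

We come to the main result. A Borel subset $\cal O$ of a sector is called
{\it prevalent} if there is a compactly supported probability measure on
$H^1\times L^2$ such that, for every $\bu$ in the sector, $\bu+\bw\in\cal O$ for
almost every $\bw$. This is the standard meaning of ``almost all'' in infinite
dimensions. In finite dimensions it means full Lebesgue measure, and it is
preserved by countable intersections \cite{HSY}.

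\begin{theorem}
Fix any affine algebra and any sector.
\begin{enumerate}
\item[(a)] For every small $\delta>0$ there is a pair $\bw_\delta$ of smooth
compactly supported functions, with
\[
\|\bw_\delta\|_{W^{k,p}}\le C_k\,\delta^{1-1/p}\qquad(k\ge0,\ 1\le p\le\infty),
\]
which has the following property. For every $\bu$ in the sector and all
sufficiently large $R$, the point $\bu+\bw_\delta(\cdot-R)$ is interior to the
set $\{T\le2t_\delta\}$.
\item[(b)] The data which blow up in both directions of time contain an open,
dense and prevalent subset of the sector.
\item[(c)] The data which blow up are dense in every level set of
$({\cal E},{\cal P})$.
\end{enumerate}
\end{theorem}

By (a) with $p=2$, every $\bu$ lies within a distance $\ve$ of data with
$T\le C\ve^{-4}$, where $C$ does not depend on $\bu$. Taking $\bu=0$, we see that
the vacuum is unstable in every $W^{k,p}$ with $p>1$. So the exponent $p=1$ in
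Theorem 1 cannot be raised.

\medskip

Let $I_\delta=[-2t_\delta,2t_\delta]$. The core of the proof is the following
local statement.

\smallskip
\noindent$(*)$ {\it For small $\delta$ there is $\rho_\delta>0$ such that
$T(\bu)\le2t_\delta$ whenever the distance from $\bu$ to
$(u_\delta,\partial_tu_\delta)|_{t=0}$ in $H^1(I_\delta)\times L^2(I_\delta)$ is
less than $\rho_\delta$.}
\smallskip

Consider the region
\[
B=\{(x,t)\in\R^2:\ |Q+1|\le\tfrac12,\ 0<t<2t_\delta\}.
\]
Since $\log|Q|=\mu x(\sin\delta+\sin2\delta)$ and $\arg Q=\pi t/t_\delta$, the
function $Q$ maps $B$ homeomorphically onto the disc $|Q+1|\le\frac12$. On $B$ we
have $\frac12\le|Q_i|\le\frac32$, $|x|\le C/\delta$ and $t\le\frac76t_\delta$. In
particular $[x-t,x+t]\subset I_\delta$.

First we attach a determinant to the pole conditions. Take the two discs
$|z|\le\frac13$ and $|z-1|\le\frac13$, with the factors (\ref{Gs}). Let $d$ be
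the determinant of this problem, as defined in appendix A. It does not depend
on $\delta$, and it is entire in $(Q_1,Q_2)$. Conjugation by
$\exp(s[X_+,X_-])$ sends $(Q_1,Q_2)$ to $(e^{2s}Q_1,e^{-2s}Q_2)$ and leaves $d$
unchanged. So $d=d(Q)$ is an entire function of $Q$ alone.

For $Q\ne-1$ the problem has the solution (\ref{Ndef}), so $d(Q)\ne0$. If $d(-1)$
were non-zero, the solution would remain bounded near $z=\infty$ as
$(Q_1,Q_2)\to(1,-1)$. But its coefficient of $1/z$ at infinity is
\[
(Q[X_+,X_-]+Q_1X_++Q_2X_-)/(1+Q),
\]
which diverges. Thus $d(-1)=0$, and {\it $d(Q)$ has non-zero winding number
around the boundary of $B$}.

Next include the rotated discs, $2h$ in all, and call the determinant
$\Delta_0(x,t)$. The discs form $h$ pairs. Their radii are $O(\delta)$, and the
distances between different pairs are bounded below. By (\ref{trace}), the
blocks of the operator which connect different pairs have trace norm
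$O(\delta)$. The remaining blocks are $h$ conjugate copies of the two disc
problem. By (\ref{lip}),
\begin{equation}
\Delta_0=d(Q)^h+O(\delta)\qquad\text{uniformly on }B. \label{Delta0}
\end{equation}
Fix $\delta$ so small that the error is less than half the minimum of $|d|^h$ on
$|Q+1|=\frac12$. Then $\Delta_0$ does not vanish on $\partial B$ and has non-zero
winding number there.

Now let $\bu$ be as in $(*)$, and let $(x,t)\in B$. Let $\Psi(y)$ be the solution
of (\ref{xeq}) for the data $\bu$ which equals $\Psi_\delta(y,0)$ at $y=x-t$. Put
\[
S=\Psi_\delta(x+t,0)^{-1}\Psi(x+t),\qquad J=e^\Theta Se^{-\Theta}.
\]
These are defined by the initial data alone. They have determinant one, are
continuous in $(x,t)$, and are holomorphic for $\frac14\le|\lambda|\le\frac34$.
As $\rho_\delta\to0$ with $\delta$ fixed, they tend to $1$ uniformly on this
annulus and on $B$.

Let $D_0$ be the disc $|\lambda|\le\frac12$. By statement (iii) of appendix A
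there is a factor $G_0$, close to $1$ and continuous in $(x,t)$, such that $G_0J$
is regular in $D_0$. Add $(D_0,G_0)$ to the $2h$ discs, and call the new
determinant $\Delta(x,t)$. When $G_0=1$ the new block row of the operator
vanishes and $\Delta=\Delta_0$. So for small $\rho_\delta$ the continuous function
$\Delta$ has the same winding number as $\Delta_0$. It must therefore vanish at
some point of $B$.

Suppose that $T(\bu)>2t_\delta$. At that point form the matrices (\ref{Zdef})
with $\Phi=\Phi_\delta|_{t=0}$. Outside the discs $Z_-$ is regular, and
$Z_-(\infty)=1$. Since $Z_-e^\Theta=A_-\Psi_\delta(x+t,0)$, it satisfies the pole
conditions by (\ref{const}). By (\ref{fac}), $Z_-G_0^{-1}=Z_+(G_0J)^{-1}$ is
regular in $D_0$. So $Z_-$ solves the problem whose determinant is $\Delta$. By
statement (i) of appendix A, $\Delta\ne0$ there. This contradiction proves $(*)$.

\medskip

For (a), let $\bw_\delta$ be $(u_\delta,\partial_tu_\delta)|_{t=0}$ multiplied by
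a cutoff which equals one on $I_\delta$, is supported in $I_\delta+[-1,1]$, and
has derivatives bounded uniformly in $\delta$. The norms follow from
(\ref{small}). After adding a vacuum we may assume that $\bu$ has finite energy
norm on $(0,\infty)$. Its norm on $R+I_\delta$ is then less than $\rho_\delta$
for large $R$. So the translate of $(*)$ applies to
$\bu+\bw_\delta(\cdot-R)$ and to all nearby data.

For (b), let $\cal O$ be the interior of $\{T<\infty\}$. It is dense by (a). To
see that it is prevalent, take $\delta_k=2^{-k}\delta_0$ with $\delta_0$ small.
Choose compact intervals $L_k$ of length $kt_{\delta_k}/\rho_{\delta_k}^2$, such
that the sets $L_k+I_{\delta_k}+[-1,1]$ are disjoint and lie in $(0,\infty)$. Let
the $R_k$ be independent and uniformly distributed in $L_k$, and put
\[
\bw=\sum_{k\ge1}\bw_{\delta_k}(\cdot-R_k).
\]
The series converges in the energy norm uniformly in the $R_k$, so the law of
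$\bw$ has compact support.

Fix $\bu$, and let $A$ be its squared norm on $(0,\infty)$. By Fubini's theorem
its squared norm on $R_k+I_{\delta_k}$ has mean at most $4A\rho_{\delta_k}^2/k$.
So this norm is less than $\rho_{\delta_k}$ with probability at least $1-4A/k$,
and in that event $\bu+\bw\in\cal O$ by $(*)$. As $k$ is arbitrary,
$\bu+\bw\in\cal O$ almost surely. Intersecting $\cal O$ with its image under
time reversal gives (b).

For (c), start from $\bu+\bw_\delta(\cdot-R)$ and cut it off, far to the right of
$R+I_\delta$, so that it is exactly a vacuum on a half line. This changes
$\cal E$ and $\cal P$ from their values at $\bu$ by arbitrarily small amounts.
On the half line add the disjointly supported data $(z_1f,z_1f')$ and
$(0,z_2g)$, where $f$ and $g$ are fixed non-zero real test functions, suitably
translated. The first changes $\cal P$ by a non-zero multiple of $z_1^2$, and
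$\cal E$ by $O(z_1^2)$. The second changes only $\cal E$, by a non-zero multiple
of $z_2^2$. So small complex $z_1,z_2$ restore both values exactly. The data on
$R+I_\delta$ are untouched, and $(*)$ still applies. This completes the proof of
Theorem 2.

\section{Blowing up Solutions 2: Perturbed Solitons}

The perturbations of the last section become wider as they become smaller. By
Theorem 1 this is unavoidable for the vacuum. We now show that for a soliton a
fixed profile suffices, and that almost any profile will do.

\begin{theorem}
Let $\bar u$ be the soliton (\ref{sol}) of the $a_n^{(1)}$ theory, $n\ge1$. Let
$(f_0,f_1)\in H^1\times L^2$ have compact support, and suppose that
\[
v=\frac1{2hm_a}\int f_1\cdot\bar u'\,dx
\]
is not real. Let $\vartheta_*$ be the least $\vartheta>0$ such that
\[
\xi+\frac{2\pi aj}h-m_a\vartheta\im v\in\pi+2\pi\Z\qquad\text{for some }j.
\]
Then the solution with data $(\bar u+\ve f_0,\ve f_1)$ blows up for all small
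$\ve>0$, and its lifespan satisfies
\[
\limsup_{\ve\to0}\ve T\le\vartheta_* .
\]
\end{theorem}

The soliton has mass $2hm_a/\beta^2$, so $\ve v$ is the momentum divided by the
mass, to first order. The condition $\im v\ne0$ excludes only a real hyperplane
of profiles. The time $\vartheta_*/\ve$ is the first time at which the rigidly
moving profile $\bar u(x-\ve vt)$ would be singular. What has to be shown is
that neither the radiation nor the internal modes can prevent or delay this.

\medskip

We begin with the matrix $S$. Let $\Psi(y)$ solve (\ref{xeq}) for the perturbed
data and equal $\bar\Psi(y,0)$ to the left of the support. To the right of the
support it equals $\bar\Psi(y,0)S$, where
\[
S=1+\int\bar\Psi^{-1}(U-\bar U)\Psi\,dy .
\]
This matrix is equivariant and has determinant one. Its only singularities for
$\lambda\ne0,\infty$ are at the points $\omega^k\lambda_0$. On compact sets away
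from them $S=1+O(\ve)$. Near $\lambda_0$, by (\ref{res}),
\begin{equation}
S=1+\frac\ve s\,c\,w^t+O\Big(\ve+\frac{\ve^2}{|s|}\Big),\qquad
w^t=\int\chi^t\,\dot U\,\bar\Psi(\lambda_0)\,dy, \label{Sexp}
\end{equation}
with $\dot U=-\frac12(f_1+f_0'+\lambda_0^{-1}[f_0,F_{\bar u}])$.

Clearly $w^tc=0$. Further, $w^te_0=\int\tr(\dot UW)\,dy$ with
$W=\bar\Psi(\lambda_0)e_0\chi^t$. The exponentials cancel in $W$, so it is
independent of $t$, and
\[
W_{jj}=\frac1h\Big(\frac1{\tau_j}-\frac1{\tau_{j-1}}\Big)=\frac{\bar u_j'}{hm_a}.
\]
Being a residue of $\bar\Psi^{-1}$, the row $\chi^t$ solves the adjoint of
(\ref{lax}). The $\partial_-$ equation therefore gives
$W_x=\lambda_0^{-1}[F_{\bar u},W]$. After an integration by parts the two terms
containing $f_0$ cancel, and we obtain
\begin{equation}
w^te_0=-v,\qquad w^te_a=v. \label{wv}
\end{equation}

\medskip

Next we factorise $J=e^\Theta Se^{-\Theta}$ at the times $t=\vartheta/\ve$. Let
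$(x,\vartheta)$ range over a small closed disc $B$ in $\vartheta>0$, centred at
$(\vartheta_*\re v,\vartheta_*)$. All estimates below are uniform on $B$. Put
\[
L=|v|+1,\qquad r_\ve=\frac{2+\ve L}{2-\ve L},\qquad
z=L+\frac2\ve\,\frac{\lambda-r_\ve\lambda_0}{\lambda+r_\ve\lambda_0}.
\]
This new variable $z$ maps the circle $\Gamma=\{|\lambda|=r_\ve\}$ to the line
$\re z=L$, its interior to $\re z<L$, and $\lambda_0$ to $0$.

On the part of $\Gamma$ in a fixed small neighbourhood of $\lambda_0$ we have
$|s|\ge\ve$ and $\ve z=s(1+O(|s|^2))$. Since $\partial_sK=H$,
\[
\Theta(\lambda)=\Lambda(z)+O(|s|^2/\ve),\qquad
\Lambda(z)=\Theta(\lambda_0)+\vartheta zH(\lambda_0).
\]
On the unit circle $H$ is hermitian and $K$ is anti-hermitian. Hence the
commuting normal matrices $e^{\pm\Theta}$ and $e^{\pm\Lambda}$ are bounded on
$\Gamma$. By (\ref{Sexp}),
\begin{equation}
J=J^0+O\big(\min(|s|,\ve/|s|)\big),\qquad
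J^0=1+z^{-1}e^\Lambda c\,w^te^{-\Lambda}, \label{J0}
\end{equation}
near $\lambda_0$. The rotated estimates hold near $\omega^k\lambda_0$, and
$J=1+O(\ve)$ on the rest of $\Gamma$.

In appendix B we solve $P_-J^0=P_+$ explicitly. The factor $P_+$ is holomorphic
for $\re z\le L$, and $P_-$ for $\re z\ge L$. Both have determinant one, and
\begin{gather}
P_\pm=1+O\big((1+|z|)^{-1}\big), \label{Pest}\\
P_+(0)\,e^{\Theta(\lambda_0)}c
=e^{\Theta_0(\lambda_0)}\big(e_0+e^{m_a(x-v\vartheta)}e_a\big). \label{Pval}
\end{gather}
Form the ordered products
\[
\hat P_\pm(\lambda)=\prod_{k=0}^n\sigma^kP_\pm\big(z(\omega^{-k}\lambda)\big).
\]
By (\ref{Pest}) the $k$-th factor is $1+O(\ve)$ outside a fixed neighbourhood of
$\omega^k\lambda_0$. So by (\ref{J0}) the matrix
$\tilde J=\hat P_-J\hat P_+^{-1}$ satisfies
\[
\|\tilde J-1\|_{L^\infty(\Gamma)}=O(\ve^{1/2}),\qquad
\|\tilde J-1\|_{L^2(\Gamma)}=O(\ve^{3/4}).
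\]
The problem $R_-\tilde J=R_+$, $R_-(\infty)=1$, is then solved in $L^2$ by the
Neumann series for
\[
R(\lambda)=1+\frac1{2\pi i}\oint_\Gamma\frac{R_-(\tilde J-1)}{\zeta-\lambda}\,d\zeta .
\]
The numerator has $L^2$ norm $O(\ve^{3/4})$, and $(\zeta-\lambda_0)^{-1}$ has
$L^2$ norm $O(\ve^{-1/2})$. Thus $R_+(\lambda_0)=1+O(\ve^{1/4})$.

Put $M_\pm=\hat P_-(\infty)^{-1}R_\pm\hat P_\pm$. Then $M_-J=M_+$ and
$M_-(\infty)=1$. Since $J$ is regular near $\Gamma$, both factors continue
holomorphically across $\Gamma$. By Liouville's theorem they have determinant
one and are unique, hence equivariant. Define
\[
\psi=e^{-\Theta_0(\lambda_0)}M_+(\lambda_0)\,e^{\Theta(\lambda_0)}c .
\]
This vector is never zero, and by construction it is continuous on $B$. By
(\ref{Pval}),
\begin{equation}
\psi_{j+1}=1+\omega^{aj}e^{i\xi+m_a(x-v\vartheta)}+O(\ve^{1/4}). \label{psi}
\end{equation}
Since $\im v\ne0$, the map $(x,\vartheta)\mapsto x-v\vartheta$ is a real linear
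isomorphism onto $\C$. For the $j$ in the definition of $\vartheta_*$, the
leading term of (\ref{psi}) vanishes at the centre of $B$ and winds once around
$\partial B$. So for small $\ve$, {\it some component of $\psi$ vanishes at a
point of $B$}.

\medskip

Suppose that the solution still exists at that point. For small $\ve$ the
support of the perturbation lies between $x-t$ and $x+t$, so (\ref{fac}) holds
with $\Phi=\bar\Phi$. The matrices $Z_\pm M_\pm^{-1}$ agree on $\Gamma$. They
define an entire equivariant function which is $\lambda E+O(1)$ at infinity. It
therefore equals $\lambda E+D$ with $\sigma D=D$, that is, with $D$ diagonal. By
(\ref{res}),
\[
Z_+(\lambda_0)\,e^{\Theta(\lambda_0)}c=A_+\bar\Psi(x-t,0,\lambda_0)c=0 .
\]
Hence $(\lambda_0E+D)\psi=0$, or
\[
\lambda_0\psi_{j+1}=-D_j\psi_j\qquad\text{for all }j \text{ modulo } h.
\]
If one component of $\psi$ vanishes, then all do, which is impossible. So
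$\ve T\le\max_B\vartheta$ for all small $\ve$. As $B$ can be taken arbitrarily
small, Theorem 3 follows.

\section{Summary}

The assertion of \cite{KS} that almost all solutions become singular holds on
the whole finite energy phase space, for every affine algebra and every
topological sector. Regular solutions, among them the solitons and the real
sine-Gordon fields, form a nowhere dense set whose complement is prevalent.

The instabilities of the vacuum and of the solitons are of different kinds. The
vacuum is stable in $W^{2,1}\times W^{1,1}$ and unstable in every $W^{k,p}$ with
$p>1$, so a weak disturbance must be wide in order to harm it. A stationary
$a_n^{(1)}$ soliton is destroyed by almost any localised disturbance, however
weak, because its velocity becomes complex.

\medskip

Our lifespan estimates are upper bounds, and we have not proved matching lower
bounds. Theorem 3 has been proved only for $a_n^{(1)}$. Theorem 2 does not
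decide what happens inside a real slice of the phase space, such as those
defined by the twisted reality conditions of \cite{Hoc,Eva}. It does show that
any class of regular classical solutions on which a quantisation is to be based
has empty interior in the energy norm, even at fixed real energy and momentum.

\appendix

\section{Factorisation with prescribed singularities}

Let $D_k$ be finitely many disjoint closed discs, with centres $c_k$, radii
$r_k$ and boundaries $\Gamma_k$. Let $G_k$ be holomorphic on and outside
$\Gamma_k$, with $\det G_k=1$ and $G_k(\infty)=1$. The problem is to find $M$,
regular outside the discs, such that $M(\infty)=1$ and each $MG_k^{-1}$ extends
regularly to $D_k$. By Liouville's theorem there is at most one solution.

Let ${\cal H}_k$ be the Hardy space of row vectors holomorphic outside $D_k$ and
vanishing at infinity. We regard it as a subspace of $L^2(\Gamma_k)$ with
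normalised arc length, and denote the orthogonal projection onto it by $\pi_k$.
Write $M=1+\sum f_k$, with the rows of $f_k$ in ${\cal H}_k$. The conditions
$\pi_k(MG_k^{-1})=0$ become
\[
f_k+\sum_{l\ne k}{\cal B}_kf_l=-{\cal B}_k1,\qquad
{\cal B}_kf=\pi_k\big[f\,(G_k^{-1}-1)\big]G_k .
\]
The left hand side defines an operator $1+\cal K$ on $\bigoplus{\cal H}_k$. Using
the orthonormal basis built from $(r_l/(\lambda-c_l))^m$, $m\ge1$, we bound the
trace norms of its blocks by
\begin{equation}
\|{\cal K}_{kl}\|_1\le C\,\|{\cal B}_k\|\sum_{m\ge1}
\Big(\frac{r_l}{{\rm dist}(c_l,\Gamma_k)}\Big)^m, \label{trace}
\end{equation}
where $C$ is the size of the matrices. So the {\it determinant of the problem},
$\det(1+{\cal K})$, exists. It is unchanged by affine changes of $\lambda$. We
recall from \cite{Sim} that it is non-zero exactly when $1+\cal K$ is
invertible, that it is holomorphic in $\cal K$, and that
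\begin{equation}
|\det(1+{\cal K})-\det(1+{\cal K}')|\le
\|{\cal K}-{\cal K}'\|_1\,e^{1+\|{\cal K}\|_1+\|{\cal K}'\|_1}. \label{lip}
\end{equation}

\smallskip
\noindent(i) {\it The problem is solvable if and only if its determinant is
non-zero.}

If the determinant is non-zero, the linear system has a solution $M$. Each
$MG_k^{-1}$ has equal $L^2$ boundary values from the two sides of $\Gamma_k$, so
it is holomorphic across $\Gamma_k$. Then $\det M$ extends to an entire function,
which must be $1$. Conversely, let $M$ be a solution and let $(f_k)$ lie in the
kernel of $1+\cal K$. Then $(\sum f_k)M^{-1}$ extends to an entire function
vanishing at infinity. So $\sum f_k=0$, and applying $\pi_k$ gives $f_k=0$.

\smallskip
\noindent(ii) {\it Fix the discs. Let $G_k=e^{Y_k}$, where the $Y_k$ take values
in a Lie algebra $\mathfrak l$ of traceless matrices and are small in the Wiener
norm on $\Gamma_k$. Then the problem has a solution $M=e^Y$, where $Y$ is small,
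takes values in $\mathfrak l$, and depends holomorphically on the $Y_k$.}

The Wiener norm is the sum of the norms of the Fourier coefficients. It is a
Banach algebra norm for which $\pi_k$ is bounded. Put $Y=\sum y_k$, where $y_k$
takes values in $\mathfrak l$ and has only negative Fourier modes on $\Gamma_k$.
We solve
\[
\pi_k\log(e^Ye^{-Y_k})=0\qquad\text{for all }k.
\]
By the Baker-Campbell-Hausdorff formula the left hand sides take values in
$\mathfrak l$. At the origin their derivative with respect to $(y_k)$ is the
identity, because $\pi_ky_l=0$ for $l\ne k$. The holomorphic implicit function
theorem gives $Y$. Then $MG_k^{-1}$ is the exponential of a function holomorphic
in $D_k$, as required.

\smallskip
\noindent(iii) {\it Let $J$ be holomorphic near the boundary of a disc $D_0$, of
determinant one, and close to $1$ in the Wiener norm. Then there is a factor
$G_0$ as above, depending continuously on $J$ and equal to $1$ for $J=1$, such
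that $G_0J$ is regular in $D_0$.}

Solve $\pi_0\log(e^{y_0}J)=0$ in the same way, and put $G_0=e^{y_0}$. It
continues holomorphically across the circle because $J$ does.

\section{The model problem}

We factorise the matrix $J^0$ of (\ref{J0}). Put $\kappa=-v$, and let
$\Lambda_k$ be the eigenvalue of $\Lambda$ on $e_k$. By (\ref{phase}),
\[
y(z)=e^{\Lambda_a-\Lambda_0}=e^{m_a(x+\vartheta z)} .
\]
As $\vartheta>0$, the function $y$ is bounded for $\re z\le L$, and $1/y$ is
bounded for $\re z\ge L$. Order the basis so that $e_0$ and $e_a$ come first. By
(\ref{wv}),
\[
J^0=\begin{pmatrix}j_0&b\\0&1\end{pmatrix},\qquad
j_0=\begin{pmatrix}1+\kappa/z&-\kappa/(zy)\\ \kappa y/z&1-\kappa/z\end{pmatrix},
\]
and the columns of $b$ are $z^{-1}(w^te_k)\,e^{\Lambda_0-\Lambda_k}(1,y)^t$ for
$k\ne0,a$. We look for
\[
P_\pm=\begin{pmatrix}p_\pm&q_\pm\\0&1\end{pmatrix},\qquad
p_-j_0=p_+,\qquad q_+-q_-=p_-b .
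\]
The first equation is solved by
\begin{gather*}
p_+=\begin{pmatrix}1&0\\[1mm]
\kappa\,\dfrac{y(z)-y(\kappa)}{z-\kappa}&1\end{pmatrix},\\[2mm]
p_-=\begin{pmatrix}1-\dfrac\kappa z&\dfrac\kappa{zy(z)}\\[3mm]
-\dfrac{\kappa y(\kappa)}z&\ 1+\dfrac\kappa z
+\dfrac{\kappa^2\big(1-y(\kappa)/y(z)\big)}{z(z-\kappa)}\end{pmatrix}.
\end{gather*}
These have determinant one. The matrix $p_+$ is entire, and the points $0$ and
$\kappa$ lie in $\re z\le L-1$. So each is holomorphic in its half plane and
obeys (\ref{Pest}).

Each entry of $p_-b$ is a finite sum of terms $g(z)=A\rho(z)e^{\ell\vartheta z}$.
Here $\ell$ is a real constant, since $H(\lambda_0)$ is hermitian. The function
$\rho$ is rational, vanishes at infinity and has poles only at $0$ and $\kappa$.
The coefficient $A$ is continuous in $(x,\vartheta)$, and it is bounded uniformly
in $\ve$, since $K(\lambda_0)$ is anti-hermitian.

If $\ell\le0$, we assign $0$ to $q_+$ and $-g$ to $q_-$. If $\ell>0$, let $g_0$ be
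the sum of the principal parts of $g$, and assign $g-g_0$ to $q_+$ and $-g_0$ to
$q_-$. In both cases the contributions are holomorphic and
$O((1+|z|)^{-1})$ in the proper half planes. This proves (\ref{Pest}). Because of
this decay, $P_\pm$ depend continuously on $(x,\vartheta)$ in the uniform norm.

Finally, $e^{\Theta(\lambda_0)}c=e^{\Theta_0(\lambda_0)}(e_0+y(0)e_a)$ and
\[
p_+(0)\begin{pmatrix}1\\y(0)\end{pmatrix}=\begin{pmatrix}1\\y(\kappa)\end{pmatrix},
\]
which is (\ref{Pval}).

\end{document}
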